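\documentclass[a4paper,10pt]{amsart}
\usepackage[top=80pt,bottom=65pt,left=70pt,right=70pt]{geometry}
\usepackage{times}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Herm}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ii}{\sqrt{-1}\,}
\DeclareMathOperator{\tr}{tr}
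\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the classification of monotone Gelfand--Cetlin fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho and Kim showed that the monotone Lagrangian fibers of the Gelfand--Cetlin system on a partial flag manifold are the fibers over the centers of the Lagrangian faces. We give a short proof of this theorem. It rests on an elementary formula for the Maslov index of a disc whose boundary is a common orbit of two circle actions, only one of which has to be globally defined.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{secIntro}

Let $L$ be a Lagrangian submanifold of a symplectic manifold $(M,\omega)$. A class $\beta\in\pi_2(M,L)$ has a symplectic area $\omega(\beta)$ and a Maslov index $\mu(\beta)$. Following Oh \cite{Oh}, one calls $L$ \emph{monotone} if $\omega$ is a positive multiple of $\mu$ on $\pi_2(M,L)$. To test this condition one needs a way to compute $\mu$. For toric fibers, Cho--Oh \cite{CO} expressed it as an intersection number with the toric divisors, and Auroux \cite{Aur} did the same for special Lagrangians in the complement of an anti-canonical divisor. Cho--Kim \cite[Theorem A]{CK} computed the index of a gradient holomorphic disc of a Hamiltonian circle action from the weights at its fixed point.

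Our starting point is a formula in which the circle action producing the disc need not preserve $L$. Here $\deg$ denotes the class of a loop of linear symplectic maps in $\pi_1(\mathrm{Sp})\cong\Z$. For a linear circle action, it is the sum of the weights.

\begin{thmx}[Theorem~\ref{thmMaslov}]\label{thmA}
Let $g_t$ be a Hamiltonian circle action on $M$, and let $\varphi_t$ be a symplectic circle action that is defined near $L$ and preserves $L$. Suppose that $g_t(x)=\varphi_t(x)$ for some $x\in L$ and all $t$. Then the disc $v$ swept out under $g_t$ by a path from a fixed point $z$ of $g_t$ to $x$ satisfies
\[
\mu(v)=2\deg(d_zg_t)+2\deg\big((d_xg_t)^{-1}d_x\varphi_t\big).
\]
\end{thmx}

The case $\varphi_t=g_t$ contains the formula of Cho--Kim, see Corollary~\ref{corGradient}. In that case the argument is essentially the familiar evaluation at a fixed point of Polterovich's mixed action-Maslov homomorphism \cite{Pol}, as in Entov--Polterovich \cite[Proposition 1.8]{EP}. Discs swept out by paths also appear in McDuff--Tolman \cite{MT}.

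We apply the formula to the \emph{Gelfand--Cetlin system} (\emph{GC system}) of Guillemin--Sternberg \cite{GS}. On a partial flag manifold, viewed as a set of isospectral Hermitian matrices, this system records the eigenvalues of all leading principal submatrices. Its image is the \emph{GC polytope}. Its fibers are isotropic submanifolds, whose topology was described by Cho--Kim--Oh \cite{CKO}, Bouloc--Miranda--Zung \cite{BMZ} and Carlson--Lane \cite{CL}. A face of the polytope is \emph{Lagrangian} if the fibers over its relative interior are Lagrangian. Each such face has a distinguished point, its \emph{center} (Definition~\ref{defCenter}). The purpose of this paper is to give a simpler proof of the main theorem of Cho--Kim \cite[Theorem B]{CK}.

\begin{thmx}[Theorem~\ref{thmMain}]\label{thmB}
Let $\Delta$ be the GC polytope of a partial flag manifold with a monotone Kirillov--Kostant--Souriau form. The monotone Lagrangian fibers of the GC system are exactly the fibers over the centers of the Lagrangian faces of $\Delta$.
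\end{thmx}

The fundamental group of a fiber is generated by orbits of the Hamiltonian flows of certain simple eigenvalues. Such a flow is defined only on an open set. The proof in \cite{CK}, which is the only one we know of, looks for discs inside the domain of the flow. For this it replaces eigenvalues by partial traces, determines their maximal fixed components, proves semifreeness by means of a toric degeneration, perturbs the Lagrangian to reach a gradient disc, and translates back from partial traces to eigenvalues. The index formula itself is proved there by a symplectic cut. Gradient discs were later used in a similar way for quadrics by Kim \cite{Kim}.

All of these steps can be avoided. Each single orbit of an eigenvalue flow is also an orbit of a circle subgroup of $U(n)$, which acts globally and supplies a disc. The two degrees in Theorem~\ref{thmA} are then given by one matrix computation, which counts the eigenvalues above and below a given one. For the eigenvalue with value $u_{a,b}$, the outcome is
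\[
\mu(v)-2\,\omega(v)=2\,(b-a-u_{a,b}),
\]
and the equations $u_{a,b}=b-a$ are the definition of the center. Besides textbook facts, we quote only the description of the image of the GC system and the first Chern class of a flag manifold. The facts needed about the fibers are known, but we include their proofs.

Section~\ref{secMaslov} proves Theorem~\ref{thmA}. Section~\ref{secGC} recalls GC systems and their fibers, and Section~\ref{secMonotone} proves Theorem~\ref{thmB}.

\section{Maslov index formula}\label{secMaslov}

Circle actions are parametrized by $t\in\R/\Z$. A moment map $H$ and the generating vector field $X$ are related by $\iota_X\omega=-dH$.

Let $V$ be a symplectic vector space and $B_t$ a loop in $\mathrm{Sp}(V)$. Its degree is normalized so that multiplication by $e^{2\pi\ii t}$ on $\C$, with the standard form $\mathrm{Im}(\bar w w')$, has degree one. The degree is additive under pointwise products and direct sums, and for each Lagrangian subspace $\Lambda\subset V$ the loop $B_t\Lambda$ has Maslov index $2\deg B_t$, see \cite[Chapter 2]{MS}. If $B_t$ preserves a symplectic subspace $N$ and acts trivially on $V/N$, then it acts trivially on the symplectic complement of $N$, so that
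\begin{equation}\label{eqRestrict}
\deg B_t=\deg (B_t|_N).
\end{equation}
The Maslov index of a disc $v\colon(\mathbb D,\partial\mathbb D)\to(M,L)$ is that of the loop of tangent spaces of $L$ along $\partial\mathbb D$, read in a symplectic trivialization of $v^*TM$.

\begin{theorem}\label{thmMaslov}
Let $g_t$ be a Hamiltonian circle action on $(M,\omega)$ with moment map $H$, and let $\gamma\colon[0,1]\to M$ be a path from a fixed point $z$ to a point $x$ of a Lagrangian submanifold $L$. Suppose that a symplectic circle action $\varphi_t$ on an open neighborhood of $L$ preserves $L$ and satisfies $\varphi_t(x)=g_t(x)$ for all $t$. Put $A_t:=(d_xg_t)^{-1}d_x\varphi_t\in \mathrm{Sp}(T_xM)$. Then the disc
\[
v\colon(\mathbb D,\partial\mathbb D)\to(M,L),\qquad v\big(se^{2\pi\ii t}\big):=g_t(\gamma(s)),
\]
satisfies
\[
\omega(v)=H(x)-H(z),\qquad \mu(v)=2\deg(d_zg_t)+2\deg A_t .
\]
\end{theorem}

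\begin{proof}
After a homotopy with fixed endpoints, $\gamma$ is smooth and constant near $0$. We have $\omega(\partial_sv,\partial_tv)=dH(\partial_sv)=(H\circ\gamma)'(s)$, which gives the area.

Choose a continuous family of linear symplectic isomorphisms $\tau_s\colon T_zM\to T_{\gamma(s)}M$ with $\tau_0=\mathrm{id}$. The maps
\[
d_{\gamma(s)}g_t\circ\tau_s\circ(d_zg_t)^{-1}\colon T_zM\longrightarrow T_{g_t(\gamma(s))}M
\]
equal the identity when $s=0$, so they trivialize $v^*TM$ over the whole disc. The tangent space of $L$ at $\varphi_t(x)$ is $d_x\varphi_t(T_xL)$. In our trivialization it becomes
\[
d_zg_t\circ(\tau_1^{-1}A_t\tau_1)\,(\Lambda),\qquad \Lambda:=\tau_1^{-1}(T_xL),
\]
and the formula follows from the additivity of the degree.
\end{proof}

A \emph{gradient disc} in the sense of \cite{CK} is swept out by an upward gradient trajectory of $H$ that starts at a point $x\in L$ and converges to a fixed point $z$. It is oriented so as to have positive area. The next corollary is not needed later.

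\begin{corollary}[{\cite[Theorem A]{CK}}]\label{corGradient}
If $L$ is invariant under the action, then a gradient disc has Maslov index $-2n_z$, where $n_z$ is the sum of the weights at $z$. If the action is semifree and $H$ is maximal at $z$, this is the codimension of the fixed component through $z$.
\end{corollary}

\begin{proof}
Take $\varphi_t=g_t$, and let $\gamma$ be the trajectory traversed backwards. Since $H(z)>H(x)$, the gradient disc is $v$ with the opposite orientation. At a semifree maximum, all non-zero weights equal $-1$.
\end{proof}

\section{Gelfand--Cetlin systems}\label{secGC}

\subsection{Partial flag manifolds}

Let $\Herm_n$ be the space of $(n\times n)$ Hermitian matrices, on which $U(n)$ acts by $g\cdot x:=gxg^{-1}$. For $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$, the orbit $\Orb_\lambda$ of matrices with spectrum $\lambda$ is a partial flag manifold. It is simply connected, and its \emph{Kirillov--Kostant--Souriau form} is
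\begin{equation}\label{eqKKS}
\omega_x([\xi,x],[\eta,x]):=\frac{\ii}{2\pi}\tr(x[\xi,\eta]),\qquad \xi,\eta\in\mathfrak u(n).
\end{equation}
For $P\in\Herm_n$, the Hamiltonian flow of $x\mapsto\tr(Px)$ is $x\mapsto e^{2\pi\ii tP}\cdot x$.

We write $x^{(m)}$ for the leading principal $(m\times m)$ submatrix of $x$, and embed $\C^m$, $\Herm_m$ and $U(m)$ using the first $m$ coordinates. Then $x\mapsto x^{(m)}$ is $U(m)$-equivariant, and
\begin{equation}\label{eqTrace}
\tr(x[\xi,\eta])=\tr(x^{(m)}[\xi,\eta])\qquad\text{for }\xi,\eta\in\mathfrak u(m).
\end{equation}

For a finite sequence $\nu$ of real numbers and $c\in\R$, set
\[
\rho_\nu(c):=\#\{l~|~\nu_l<c\}-\#\{l~|~\nu_l>c\}.
\]
The form $\omega$ is called \emph{monotone} if $c_1(T\Orb_\lambda)$ is a positive multiple of $[\omega]$. It is classical that this happens exactly when a positive rescaling and a translation of $\lambda$ achieve
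\begin{equation}\label{eqNormal}
\lambda_i=\rho_\lambda(\lambda_i)\qquad\text{for all } i,
\end{equation}
and that \eqref{eqNormal} gives $c_1(T\Orb_\lambda)=[\omega]$, see \cite[pp.~653--654]{NNU}.

\subsection{Gelfand--Cetlin systems}

For $i,j\ge1$ with $i+j\le n+1$, let $\Phi^{i,j}(x)$ be the $i$-th largest eigenvalue of $x^{(i+j-1)}$. The \emph{GC system} is the map $\Phi:=(\Phi^{i,j})$ on $\Orb_\lambda$. Its values are arrays $\bu=(u_{i,j})$, and we call
\[
\bu^{(m)}:=(u_{1,m},u_{2,m-1},\dots,u_{m,1})
\]
the \emph{$m$-th row} of $\bu$. By \cite{GS}, the image of $\Phi$ is the polytope $\Delta_\lambda$ defined by $\bu^{(n)}=\lambda$ and the interlacing inequalities
\begin{equation}\label{eqInterlace}
u_{i,j+1}\ge u_{i,j}\ge u_{i+1,j}\qquad(i+j\le n).
\end{equation}
Two points lie in the relative interior $\mathring f$ of the same face $f$ exactly when the same inequalities are strict at both. Let $k_m(c)$ be the multiplicity of $c$ in the $m$-th row. By interlacing, $|k_{m+1}(c)-k_m(c)|\le1$.

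\begin{definition}\label{defCorner}
An index $(a,b)$ with $a+b\le n$ is a \emph{corner} of $\bu$, or of the face $f$ with $\bu\in\mathring f$, if
\[
u_{a,b+1}>u_{a,b}>u_{a+1,b}.
\]
Equivalently, $k_m(u_{a,b})=1$ and $k_{m+1}(u_{a,b})=0$, where $m=a+b-1$.
\end{definition}

At a corner, the $m$-th row has $a-1$ entries larger than $u_{a,b}$ and $b-1$ smaller ones. Thus
\begin{equation}\label{eqRhoCorner}
\rho_{\bu^{(m)}}(u_{a,b})=b-a .
\end{equation}

We recall from \cite{GS} the circle action attached to a corner. Let $\U\subset\Orb_\lambda$ be the open set on which $\Phi^{a,b}(x)$ is a simple eigenvalue of $x^{(m)}$, and let $P(x)\in\Herm_m$ be the orthogonal projection onto its eigenline. The map $P$ is smooth and $U(m)$-equivariant on $\U$, and $d_x\Phi^{a,b}=\tr(P(x)\,\cdot\,)$. Hence the Hamiltonian vector field of $\Phi^{a,b}$ at $x$ is $[2\pi\ii P(x),x]$. Conjugation by $e^{2\pi\ii tP(x)}$ does not change $x^{(m)}$, and so does not change $P(x)$. The flow is therefore
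\begin{equation}\label{eqFlow}
\varphi^{a,b}_t(x)=e^{2\pi\ii tP(x)}\cdot x .
\end{equation}
This circle action commutes with $U(m)$. It preserves $x^{(l)}$ for $l\le m$ and the spectrum of $x^{(l)}$ for $l>m$, so it preserves the fiber $\Phi^{-1}(\bu)\subset\U$.

\subsection{The topology of Gelfand--Cetlin fibers}

The following facts are contained, in other notation, in \cite{CKO}; see also \cite{BMZ,CL}. The proof uses the tower of bundles introduced there.

\begin{proposition}\label{propFiber}
Let $\bu\in\Delta_\lambda$ and $x\in L:=\Phi^{-1}(\bu)$.
\begin{enumerate}
\item $L$ is a closed connected isotropic submanifold of $\Orb_\lambda$.
\item $\pi_1(L,x)$ is generated by the loops $t\mapsto\varphi_t^{a,b}(x)$, where $(a,b)$ runs over the corners of $\bu$.
\item $L$ is Lagrangian if and only if $k_{m+1}(c)\ne k_m(c)$ for every $m<n$ and every entry $c$ of the $m$-th row.
\end{enumerate}
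\end{proposition}

\begin{proof}
Write $\Orb_m:=\Orb_{\bu^{(m)}}\subset\Herm_m$ and $L_m:=\{y\in\Herm_m~|~y^{(l)}\in\Orb_l\text{ for all }l\le m\}$. Then $L_1$ is a point and $L_n=L$. Let $\chi_m$ be the monic polynomial whose roots are the entries of the $m$-th row. For $y\in\Orb_m$ and $q\in\C^m$, let $q_c$ denote the component of $q$ in the $c$-eigenspace of $y$. Taking a Schur complement, we get
\[
\begin{pmatrix}y&q\\ q^*&s\end{pmatrix}\in\Orb_{m+1}
\quad\Longleftrightarrow\quad
\zeta-s-\sum_c\frac{|q_c|^2}{\zeta-c}=\frac{\chi_{m+1}(\zeta)}{\chi_m(\zeta)} .
\]
This equation has solutions because $L\ne\emptyset$. It prescribes $s$ and each $|q_c|$, and $q_c\neq0$ exactly when the right-hand side has a pole at $c$. So its solutions form a product of spheres
\begin{equation}\label{eqSpheres}
F_m=\prod_{c\,:\,k_{m+1}(c)=k_m(c)-1}S^{2k_m(c)-1},
\end{equation}
on which the stabilizer of $y$ in $U(m)$ acts transitively.

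(1) It follows that $C:=\{y\in\Orb_{m+1}~|~y^{(m)}\in\Orb_m\}$ is a single $U(m)$-orbit, and that $C\to\Orb_m$ is a smooth bundle with fiber $F_m$. By \eqref{eqTrace}, the form of $\Orb_m$ pulls back to the restriction to $C$ of the form of $\Orb_{m+1}$. Since $L_{m+1}$ is the preimage of $L_m$ in $C$, the claim follows by induction.

(2) The circle factors of $F_m$ correspond to the corners $(a,b)$ in the $m$-th row, and the other factors are simply connected. The projection of $\varphi^{a,b}_t(x)$ to $L_{m+1}$ stays in the fiber over $x^{(m)}$ and rotates the component $q_{u_{a,b}}$ once, fixing the others. Thus these projections generate $\pi_1(F_m)$. By the exact sequence $\pi_1(F_m)\to\pi_1(L_{m+1})\to\pi_1(L_m)$ and induction, $\pi_1(L_{m+1})$ is generated by the projections of the loops attached to the corners in the first $m$ rows.

(3) We have $\dim\Orb_m=m^2-\sum_ck_m(c)^2$. Abbreviate $k=k_m(c)$ and $k'=k_{m+1}(c)$. Since $\sum_c(k+k')=2m+1$,
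\[
\dim\Orb_{m+1}-\dim\Orb_m=\sum_c(k+k')(1+k-k')=2\dim F_m+2\sum_{c\,:\,k'=k}k .
\]
Summing over $m$, we find that $\dim\Orb_\lambda=2\dim L$ exactly when $k'=k>0$ never occurs.
\end{proof}

The condition in (3) depends only on which of the inequalities \eqref{eqInterlace} are strict. So over the relative interior of a face, either all fibers are Lagrangian or none is.

\section{Monotone Lagrangian Gelfand--Cetlin fibers}\label{secMonotone}

Rescaling and translating $\lambda$ multiplies $\omega$ by a positive constant and transforms $\Phi$ affinely. We may therefore assume, as in \cite{CK}, that $\lambda$ satisfies \eqref{eqNormal}.

\begin{definition}\label{defCenter}
The \emph{center} of a Lagrangian face $f$ of $\Delta_\lambda$ is the point of $f$ with $u_{a,b}=b-a$ at every corner $(a,b)$ of $f$.
\end{definition}

Lemma~\ref{lemCenter} below shows that there is exactly one such point.

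\begin{remark}
This is the definition in \cite[Section 5]{CK}. There the indices $(i,j)$ are drawn as boxes, and adjacent boxes belong to the same region if their entries agree on $f$. A region is bounded if it does not reach the $n$-th row, and the equation $u_{a,b}=b-a$ is imposed at the upper rightmost box of each bounded region. Such a box is clearly a corner. Conversely, the value at a corner occurs once in its row and not at all in the next row, so a corner is the upper rightmost box of a bounded region.
\end{remark}

\begin{theorem}\label{thmMain}
For $\bu\in\Delta_\lambda$, the fiber $\Phi^{-1}(\bu)$ is a monotone Lagrangian submanifold if and only if $\bu$ is the center of a Lagrangian face.
\end{theorem}

\begin{example}
Take $\lambda=(2,2,-2,-2)$, so that $\Orb_\lambda=\mathrm{Gr}(2,\C^4)$. The arrays with rows $(c)$, $(c,c)$, $(2,c,-2)$, $\lambda$ and $|c|<2$ form the relative interior of an edge. This edge is Lagrangian by Proposition~\ref{propFiber}(3); its fibers are the copies of $U(2)$ studied by Nohara--Ueda \cite{NU}. The only corner is $(2,2)$, so the monotone fiber is the one with $c=0$.
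\end{example}

We first locate the center.

\begin{lemma}\label{lemCenter}
A Lagrangian face $f$ has exactly one center, and it lies in $\mathring f$.
\end{lemma}

\begin{proof}
If $(i,j)$ is not a corner and $i+j\le n$, then $u_{i,j}$ agrees on all of $f$ with one of its two neighbors in the next row. Working down from the $n$-th row, we see that a point of $f$ is determined by its entries at the corners. This proves uniqueness.

Now take any $\bu\in\mathring f$, write $\rho_m:=\rho_{\bu^{(m)}}$, and define $\bu'$ by $u'_{i,j}:=\rho_{i+j-1}(u_{i,j})$. Its $n$-th row is $\lambda$ by \eqref{eqNormal}, and $u'_{a,b}=b-a$ at the corners of $f$ by \eqref{eqRhoCorner}. It remains to show that $\bu'\in\mathring f$.

Let $c$ be an entry of the $m$-th row, with $m<n$. When we pass to the next row, the numbers of entries larger and smaller than $c$ increase by some $\epsilon_+,\epsilon_-\in\{0,1\}$, by interlacing. By Proposition~\ref{propFiber}(3), the number $k_{m+1}(c)-k_m(c)=1-\epsilon_+-\epsilon_-$ is non-zero. Hence $\epsilon_+=\epsilon_-$, that is, $\rho_m(c)=\rho_{m+1}(c)$.

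So the $m$-th and $(m+1)$-th rows of $\bu'$ arise from those of $\bu$ by applying the single function $\rho_{m+1}$. This function is non-decreasing, and its value at an entry of the $(m+1)$-th row is taken at no other real number. Therefore $\bu'$ satisfies \eqref{eqInterlace} with the same strict inequalities as $\bu$.
\end{proof}

The next lemma computes both degrees in Theorem~\ref{thmMaslov}. Given a unit vector $e\in\C^n$, we write $\xi(w):=we^*-ew^*\in\mathfrak u(n)$ for $w\perp e$.

\begin{lemma}\label{lemWeights}
Let $x\in\Orb_\lambda$ and $m\le n$. Let $\nu$ be the spectrum of $x^{(m)}$, and let $e\in\C^m$ be a unit eigenvector of $x^{(m)}$ with eigenvalue $c$. Put $g_t:=e^{2\pi\ii t\,ee^*}$, and let $W\subset\C^m$ be the orthogonal complement of the $c$-eigenspace. Then
\[
N:=\{[\xi(w),x]~|~w\in W\}
\]
is a symplectic subspace of $T_x\Orb_\lambda$, and
\[
R_t[\xi(w),x]:=[g_t\,\xi(w)\,g_t^{-1},x]
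\]
defines a linear symplectic circle action on $N$ of degree $-\rho_\nu(c)$.
\end{lemma}

\begin{proof}
We have $\xi(w)\xi(w')=-ww'^*-(w^*w')\,ee^*$. Hence \eqref{eqKKS} and \eqref{eqTrace} give
\[
\omega_x\big([\xi(w),x],[\xi(w'),x]\big)=\frac1\pi\,\mathrm{Im}\big(w^*(c-x^{(m)})\,w'\big).
\]
This form is non-degenerate on $W$, so $w\mapsto[\xi(w),x]$ identifies $W$ with a symplectic subspace. Moreover $g_t\,\xi(w)\,g_t^{-1}=\xi(e^{-2\pi\ii t}w)$. Split $W$ into orthogonal eigenlines of $x^{(m)}$. On a line with eigenvalue smaller than $c$, the form is a positive multiple of the standard one, and $R_t$ has degree $-1$. On a line with eigenvalue larger than $c$, the form is a negative multiple, and $R_t$ has degree $+1$.
\end{proof}

\begin{proposition}\label{propDisc}
Suppose that $L=\Phi^{-1}(\bu)$ is Lagrangian, and let $x\in L$. For each corner $(a,b)$ of $\bu$, the loop $t\mapsto\varphi^{a,b}_t(x)$ bounds a disc $v_{a,b}$ in $\Orb_\lambda$ with
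\[
\omega(v_{a,b})=u_{a,b}-\lambda_1,\qquad \mu(v_{a,b})=2\,(b-a-\lambda_1).
\]
\end{proposition}

\begin{proof}
Write $m=a+b-1$, $\varphi_t=\varphi_t^{a,b}$, and $P(x)=ee^*$ for a unit vector $e\in\C^m$. The circle $g_t:=e^{2\pi\ii t\,ee^*}$ acts on all of $\Orb_\lambda$ with moment map $H(y)=e^*ye$, and $g_t\cdot x=\varphi_t(x)$ by \eqref{eqFlow}. Choose $z\in\Orb_\lambda$ with $ze=\lambda_1e$, which is a fixed point of $g_t$, and choose any path from $z$ to $x$. Theorem~\ref{thmMaslov} gives a disc $v_{a,b}$ of area $H(x)-H(z)=u_{a,b}-\lambda_1$. We compute the two degrees in its Maslov index.

\smallskip
\noindent\emph{The degree at $z$.} Apply Lemma~\ref{lemWeights} to $z$, with $n$ in place of $m$. Since $d_zg_t[\eta,z]=[g_t\eta g_t^{-1},z]$, we have $d_zg_t=R_t$ on $N$. Every $\eta\in\mathfrak u(n)$ is the sum of some $\xi(w)$ and a matrix commuting with $ee^*$, and $[\xi(w),z]=0$ when $zw=\lambda_1w$. Hence $T_z\Orb_\lambda$ is spanned by $N$ and by vectors fixed by $d_zg_t$. By \eqref{eqRestrict} and \eqref{eqNormal},
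\[
\deg(d_zg_t)=-\rho_\lambda(\lambda_1)=-\lambda_1 .
\]

\noindent\emph{The degree at $x$.} Apply Lemma~\ref{lemWeights} to $x$. The eigenvalue $u_{a,b}$ is simple, so now $W$ is the orthogonal complement of $e$ in $\C^m$. For $h\in U(m)$ we have
\[
g_t^{-1}\cdot\varphi_t(h\cdot x)=g_t^{-1}h\cdot\varphi_t(x)=(g_t^{-1}hg_t)\cdot x .
\]
Differentiating in $h$ shows that $A_t=R_t^{-1}$ on $N$. Next, regard $P$ as a map from $\U$ to the manifold $\C P^{m-1}$ of rank one orthogonal projections in $\Herm_m$. By equivariance,
\[
d_xP[\xi(w),x]=[\xi(w),ee^*]=we^*+ew^*,
\]
so $d_xP$ maps $N$ isomorphically onto the tangent space of $\C P^{m-1}$. Thus $Y:=P^{-1}(ee^*)$ is a submanifold near $x$, and $T_x\Orb_\lambda=N\oplus T_xY$. On $Y$ the actions $\varphi_t$ and $g_t$ coincide, so $A_t$ is the identity on $T_xY$. By \eqref{eqRestrict} and \eqref{eqRhoCorner},
\[
\deg A_t=\rho_{\bu^{(m)}}(u_{a,b})=b-a .\qedhere
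\]
\end{proof}

\begin{remark}
The splitting $N\oplus T_xY$ is an infinitesimal form of the symplectic cross-section theorem of Guillemin--Sternberg \cite{GS2}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
We may assume that $\Orb_\lambda$ is not a point. Let $f$ be the face with $\bu\in\mathring f$. By Lemma~\ref{lemCenter}, $f$ is the only Lagrangian face of which $\bu$ could be the center. If $f$ is not Lagrangian, both conditions of the theorem fail. So suppose that $L=\Phi^{-1}(\bu)$ is Lagrangian.

On spheres we have $\mu=2c_1=2\omega$. Some sphere has non-zero area, since $\Orb_\lambda$ is closed and simply connected. Hence $L$ is monotone if and only if the homomorphism $\mu-2\omega$ vanishes on $\pi_2(\Orb_\lambda,L)$. By Proposition~\ref{propFiber}(2) and the exact sequence
\[
\pi_2(\Orb_\lambda)\longrightarrow\pi_2(\Orb_\lambda,L)\longrightarrow\pi_1(L),
\]
this group is generated by spheres and the discs $v_{a,b}$. Proposition~\ref{propDisc} gives
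\[
\mu(v_{a,b})-2\,\omega(v_{a,b})=2\,(b-a-u_{a,b}).
\]
Therefore $L$ is monotone if and only if $u_{a,b}=b-a$ at every corner of $f$, that is, if and only if $\bu$ is the center of $f$.
\end{proof}

\end{document}
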